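\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\Mult}{\mathbf{Mult}}
\newcommand{\Mirr}{\mathbf{Mult}_{\mathrm{irr}}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\HS}[1]{\|{#1}\|_{\mathrm{HS}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem_intro}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Multiplicative Representations of Virtually Free Groups]
{An Intrinsic Approach to Multiplicative Representations\\ of Virtually Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

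\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iozzi, Kuhn and Steger on the
multiplicative representations of a finitely generated virtually free group.
We characterize these representations by a finiteness condition that involves
neither a free subgroup nor a set of generators, so that their stability
properties follow at once. We then show that they are finitely reducible by
summing Hilbert--Schmidt norms in two ways.
\end{abstract}

\maketitle

\section{Introduction}

The unitary dual of a non-abelian free group is too large to be classified, and
one looks instead for families of representations that are both explicit and
stable under natural operations. The {\em multiplicative} representations of
Kuhn and Steger \cite{KS04} form such a family. They are built from finitely
many matrices indexed by pairs of free generators, and they are {\em tempered},
that is, weakly contained in the regular representation.

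Iozzi, Kuhn and Steger \cite{IKS} carried the construction over to a virtually
free group $\Lambda$, which we always assume to be finitely generated and
infinite. Choose a free subgroup $\Gamma$ of finite index and a symmetric set
$A$ of free generators of $\Gamma$. The class $\Mult(\Lambda)$ consists of the
subrepresentations of $\Ind_\Gamma^\Lambda(\sigma)$, where $\sigma$ is
multiplicative, and $\Mirr(\Lambda)$ consists of its irreducible members. The
purpose of this paper is to give a simple proof of their main theorem. We
include in its statement the two facts on which it rests in \cite{IKS}, namely
independence of the choices and finite reducibility.

\begin{theorem_intro}\label{thm:main}
Let $\Lambda$ be a virtually free group.
\begin{enumerate}
\item Neither $\Mult(\Lambda)$ nor $\Mirr(\Lambda)$ depends on $\Gamma$ or $A$.
Both are non-empty and stable under $\Aut(\Lambda)$, and each member of the
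first class is a finite direct sum of members of the second
(Corollaries~\ref{cor:aut} and~\ref{cor:irr}).
\item Every $\pi\in\Mult(\Lambda)$ is tempered (Corollary~\ref{cor:temp}).
\item Every $\pi\in\Mult(\Lambda)$ is realized on the boundary: it is contained
in a representation of $\Lambda\ltimes\mcC(\partial\Lambda)$, that is, in a
cocycle representation for a quasi-invariant measure on $\partial\Lambda$. For
$\pi\in\Mirr(\Lambda)$ the measure can be chosen ergodic
(Corollary~\ref{cor:bdry}).
\end{enumerate}
\end{theorem_intro}

In \cite{IKS} the last item is phrased by saying that $\pi$ {\em is} a cocycle
representation. The proof given there, and the discussion of non-perfect
realizations that follows it, allow the Hilbert space to be enlarged. We show in
Appendix~\ref{app} that the statement would be false otherwise.

The existing proof has two substantial ingredients. The first is the stability
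of multiplicative representations under change of generators, restriction and
induction. This is the subject of \cite{IKS-stab}, where new matrices are
constructed for each operation by comparing Cayley graphs and choosing
fundamental domains. The second is finite reducibility. It is derived from a
decomposition into irreducible matrix systems \cite{IKS-stab}, a theorem of
Poguntke on subgroups of finite index, and the fact that an irreducible system
yields at most two irreducible representations of $\Gamma$. This last fact was
announced in \cite{KS04} and proved in \cite{KSS2,KSS3}, using asymptotics of
matrix coefficients and the Duplicity and Oddity Theorems of \cite{HKS}.

We use none of these results. In place of the first ingredient we prove the
following characterization, in which a vector is called {\em finite} if, on any
open and closed subset $U$ of the boundary, its translates by group elements
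staying away from $U$ span a finite dimensional space
(Definition~\ref{def:finite}).

\begin{theorem_intro}\label{thm:char}
A representation of $\Lambda$ lies in $\Mult(\Lambda)$ if and only if it is
contained in a boundary representation generated under $\Lambda$ by finitely
many finite vectors.
\end{theorem_intro}

In place of the second we show directly that an operator commuting with a
multiplicative representation is determined by finitely many of its matrix
entries (Proposition~\ref{prop:commutant}). This is less precise than the
results of \cite{KSS2,KSS3}, but it is all that Theorem~\ref{thm:main} requires,
and it applies to every matrix system. Apart from elementary facts on operators
and on Gromov boundaries, we quote only the standard description of covariant
representations by cocycles.

\medskip
Several of the ideas have antecedents. The functions $\mu[e,v]$ below are the
elementary multiplicative functions of \cite{KS04,KSS2}. Recovering a
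representation and its commutant from a finite dimensional subspace is familiar
from the finitely correlated representations of Cuntz algebras \cite{BJKW,DKS};
the additional difficulty here is that our operators commute only with the
group. Hilbert--Schmidt norms of off-diagonal blocks are central in \cite{HKS},
and our way of summing them is an instance of the mass transport principle
\cite{BLPS}. Finiteness of a vector is akin to the Hankel rank criterion for
rational series. The proof of temperedness is the usual averaging along rays
that shows amenability of the boundary action (compare \cite{KS96}).

\medskip
The paper is organized as follows. In \S~\ref{sec:prelim} we characterize the
multiplicative representations of a free group and prove their stability and
finite reducibility. Theorems~\ref{thm:main} and~\ref{thm:char} are proved in
\S~\ref{sec:lambda}. For completeness, \S~\ref{sec:hyp} treats the two remaining
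theorems of \cite{IKS}, on hyperbolic groups; that section is not needed for
Theorem~\ref{thm:main}, and its arguments are essentially known.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boundary Representations}\label{sec:bdry}
Group representations are unitary and Hilbert spaces are separable. Let a
countable group $G$ act by homeomorphisms on a non-empty compact metrizable
space $K$, and write $(gF)(\om):=F(g^{-1}\om)$. A {\em covariant representation}
$(\sigma,\alpha,\mcH)$ consists of a representation $\sigma$ of $G$ and a unital
$*$-representation $\alpha$ of $\mcC(K)$ on $\mcH$ with
\[
\sigma(g)\alpha(F)\sigma(g)^{-1}=\alpha(gF)\,.
\]
This is the same as a representation of $G\ltimes\mcC(K)$. When $G$ is
hyperbolic and $K=\partial G$, we speak of a {\em boundary representation}.

Every non-zero covariant representation is a {\em cocycle representation}
\cite[Chapter~X, Theorem~3.8]{T}: there are a quasi-invariant probability
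measure $m$ on $K$, an identification $\mcH=\int_K^\oplus\mcH_\om\,dm(\om)$
under which $\alpha$ acts by multiplication, and a measurable cocycle of unitary
maps $c(\om,g):\mcH_{g^{-1}\om}\to\mcH_\om$, such that
\begin{equation}\label{eq:cocycle}
\big(\sigma(g)v\big)(\om)
=\Big(\frac{dg_*m}{dm}(\om)\Big)^{1/2}c(\om,g)\,v(g^{-1}\om)\,.
\end{equation}
An invariant Borel set gives a projection commuting with $\sigma$ and $\alpha$.
Hence $m$ is ergodic if the covariant representation is irreducible.

For a virtually free group $\Lambda$ we put $\Omega:=\partial\Lambda$. This is
also the boundary of every subgroup of finite index. We denote by
$L(S)\subseteq\Omega$ the set of accumulation points of $S\subseteq\Lambda$ in
the compact space $\Lambda\sqcup\Omega$, and recall that
\begin{equation}\label{eq:limit}
L(gSh)=gL(S)\qquad\text{for all }g,h\in\Lambda\,.
\end{equation}
Given a boundary representation and a clopen set $U\subseteq\Omega$, we write
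$P(U):=\alpha(\one_U)$, so that $\sigma(g)P(U)=P(gU)\sigma(g)$.

\subsection{Multiplicative Representations of the Free Group}
Let $\Gamma$ be free on a finite symmetric set $A\ne\emptyset$, with identity
$1$ and word length $|\cdot|$. For an oriented edge $e=(x,xa)$ of the Cayley
tree, let $\bar e$ be the opposite edge, let $\Gamma_e$ be the set of vertices
closer to $xa$ than to $x$, and put $\Omega_e:=L(\Gamma_e)$. Every clopen set is
a finite disjoint union of sets $\Omega_e$. For $x\neq1$ let $e(x)$ be the last
edge of the geodesic from $1$ to $x$; these are exactly the edges $e$ with
$1\notin\Gamma_e$. We write $e\to_n f$ if some geodesic of $n+1$ edges begins
with $e$ and ends with $f$.

In any boundary representation, the projections $P_e:=P(\Omega_e)$ satisfy
$P_e+P_{\bar e}=\Id$ and $\sum_{|x|=n}P_{e(x)}=\Id$ for $n\ge1$, as well as
\begin{equation}\label{eq:partition}
P_e=\sum_{f:\,e\to_n f}P_f\,,\qquad
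P_{\bar f}=\sum_{e:\,e\to_n f}P_{\bar e}\,.
\end{equation}
For $v\in\mcH$ and $x\neq1$ set
\[
Jv(x):=\sigma(x)^{-1}P_{e(x)}v\,.
\]
Since $g^{-1}e(x)=e(g^{-1}x)$ when $|x|>|g|$, we have
\begin{equation}\label{eq:J}
\begin{aligned}
\sum_{|x|=n}\langle Jv(x),Jw(x)\rangle&=\langle v,w\rangle
&&\text{for }n\geq1\,,\\
J\big(\sigma(g)v\big)(x)&=Jv(g^{-1}x)&&\text{for }|x|>|g|\,.
\end{aligned}
\end{equation}

We recall the construction of \cite{KS04,IKS-stab}. A {\em matrix system with
inner product} consists of finite dimensional Hilbert spaces $V_a$, $a\in A$,
and linear maps $H_{ba}:V_a\to V_b$, with $H_{ba}=0$ when $ab=1$, such that
\begin{equation}\label{eq:compat}
\sum_{b\in A}\norm{H_{ba}v}^2=\norm v^2\qquad\text{for all }v\in V_a\,.
\end{equation}
A function $\varphi$ on $\Gamma$ is {\em multiplicative} if, for every
sufficiently long reduced word $x$ with last letter $a$, one has
$\varphi(x)\in V_a$ and $\varphi(xb)=H_{ba}\varphi(x)$ for $b\neq a^{-1}$.
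Functions that agree outside a finite set are identified. The resulting space
$\mcH^\infty$ has the norm $\norm\varphi^2:=\sum_{|x|=n}\norm{\varphi(x)}^2$,
for $n$ large. By \eqref{eq:compat} the sphere can be replaced by the set of
outer neighbors of any finite subtree containing a large ball, so left
translations are isometric. Letting $\Gamma$ act by left translation, and $P_e$
by multiplication by $\one_{\Gamma_e}$, gives a boundary representation on the
completion of $\mcH^\infty$. We call it, and any boundary representation
equivalent to it, {\em multiplicative with respect to $A$}.

We begin by restating this construction without matrices.

\begin{definition}
An {\em edge system} in a boundary representation $(\sigma,\alpha,\mcH)$ of
$\Gamma$ is a family of finite dimensional subspaces $W_e\subseteq P_e\mcH$, one
for each oriented edge, such that
\begin{itemize}
\item[(W1)] $\sigma(g)W_e=W_{ge}$ for all $g\in\Gamma$;
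\item[(W2)] $P_fW_e\subseteq W_f$ whenever $e\to_1f$;
\item[(W3)] $M:=\sum_eW_e$ is dense in $\mcH$.
\end{itemize}
\end{definition}

By (W2) and \eqref{eq:partition}, the spaces $\bigoplus_{f:\,e\to_nf}W_f$
increase with $n$. For fixed $e$ and large $n$, all the edges $f$ in this sum
point away from $1$. Therefore
\begin{equation}\label{eq:Mn}
M\ \text{ is the increasing union of the spaces }\
M_n:=\bigoplus_{|x|=n}W_{e(x)}\,.
\end{equation}

\begin{proposition}\label{prop:edge}
A boundary representation of $\Gamma$ is multiplicative with respect to $A$ if
and only if it has an edge system.
\end{proposition}

\begin{proof}
Suppose that it is multiplicative. For $e=(x,xa)$ and $v\in V_a$, let $\mu[e,v]$
be the multiplicative function that vanishes off $\Gamma_e$ and takes the value
$H_{b_kb_{k-1}}\cdots H_{b_1a}v$ at $xab_1\cdots b_k$, whenever $k\ge0$ and
$ab_1\cdots b_k$ is reduced. Put $W_e:=\mu[e,V_a]$. The three axioms follow from
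\begin{gather*}
\sigma(g)\mu[e,v]=\mu[ge,v]\,,\qquad P_f\,\mu[e,v]=\mu[f,H_{ba}v]\,,\\
\varphi=\sum_{|y|=n}\mu[e(y),\varphi(y)]\,,
\end{gather*}
where $f=(xa,xab)\ne\bar e$, $\varphi\in\mcH^\infty$ and $n$ is large.

Conversely, given an edge system, put
\[
V_a:=W_{(a^{-1},1)}\,,\qquad H_{ba}:=\sigma(b)^{-1}P_{(1,b)}\big|_{V_a}\,.
\]
Then $H_{ba}=0$ if $ab=1$, and otherwise $H_{ba}V_a\subseteq V_b$ by (W1) and
(W2). Condition \eqref{eq:compat} holds because $\sum_bP_{(1,b)}=\Id$. Let
$v\in M_n$, and let $x$ have length at least $n$ and last letter $a$. By
\eqref{eq:Mn} we have $Jv(x)\in\sigma(x)^{-1}W_{e(x)}=V_a$, and for
$b\neq a^{-1}$
\[
Jv(xb)=\sigma(xb)^{-1}P_{(x,xb)}P_{e(x)}v=H_{ba}Jv(x)\,.
\]
So $J$ maps $M$ into $\mcH^\infty$. It is onto, since $\varphi$ is the image of
$\sum_{|x|=n}\sigma(x)\varphi(x)$ for $n$ large. It is isometric and
$\Gamma$-equivariant by \eqref{eq:J}. Finally, $J(P_{e(y)}v)$ and
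$\one_{\Gamma_{e(y)}}Jv$ agree at all $x$ with $|x|\geq|y|$. Thus $J|_M$ extends
to an equivalence of boundary representations.
\end{proof}

\subsection{Finite Vectors and Stability Properties}

\begin{definition}\label{def:finite}
Let $(\sigma,\alpha,\mcH)$ be a boundary representation of a virtually free
group $\Lambda$. A vector $v\in\mcH$ is {\em finite} if
\[
\dim\operatorname{span}\{P(U)\sigma(s)v:\,s\in S\}<\infty
\]
whenever $U\subseteq\Omega$ is clopen, $S\subseteq\Lambda$ and
$L(S)\cap U=\emptyset$. The representation is {\em of finite type} if there is a
finite set $X$ of finite vectors such that $\sigma(\Lambda)X$ spans a dense
subspace.
\end{definition}

\begin{theorem}\label{thm:free}
For any symmetric set $A$ of free generators, a boundary representation of
$\Gamma$ is multiplicative with respect to $A$ if and only if it is of finite
type.
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:edge}. Given $X$ as in Definition~\ref{def:finite},
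set
\[
W_e:=\operatorname{span}\{P_e\sigma(s)v:\,s\in\Gamma\setminus\Gamma_e,\ v\in X\}\,.
\]
This space is finite dimensional because
$L(\Gamma\setminus\Gamma_e)=\Omega_{\bar e}$ does not meet $\Omega_e$. Axiom
(W1) is clear. If $e\to_1f$, then $\Gamma_f\subseteq\Gamma_e$ and $P_fP_e=P_f$,
which gives (W2). Axiom (W3) follows from
$\sigma(s)v=\sum_{a\in A}P_{(s,sa)}\sigma(s)v$.

Conversely, given an edge system, let $X$ be a basis of $M_1$. Its translates
span $M$. Let $v\in X$. If $s\notin\Gamma_e$, the edge $s^{-1}e$ points away
from $1$, so by \eqref{eq:Mn}
\[
P_e\sigma(s)v=\sigma(s)P_{s^{-1}e}v\in\sigma(s)W_{s^{-1}e}=W_e\,.
\]
If $L(S)\cap\Omega_e=\emptyset$, then $S\cap\Gamma_e$ is finite by compactness,
and hence $P_e\sigma(S)v$ spans a finite dimensional space. As every clopen set
is a finite disjoint union of sets $\Omega_e$, the vector $v$ is finite.
\end{proof}

Now let $\Gamma$ have finite index in $\Lambda$, and let $(\sigma,\alpha,\mcH)$
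be a boundary representation of $\Gamma$. The representation
$\tilde\sigma:=\Ind_\Gamma^\Lambda(\sigma)$ acts by left translation on the
functions $\xi:\Lambda\to\mcH$ with $\xi(x\gamma)=\sigma(\gamma)^{-1}\xi(x)$ for
$\gamma\in\Gamma$. As in \cite{IKS}, put
\[
\big(\tilde\alpha(F)\xi\big)(x):=\alpha(x^{-1}F)\xi(x)\,.
\]
The covariance of $(\sigma,\alpha)$ shows that $\tilde\alpha(F)$ preserves this
space, and substitution gives
$\tilde\sigma(g)\tilde\alpha(F)\tilde\sigma(g)^{-1}=\tilde\alpha(gF)$. We obtain
a boundary representation of $\Lambda$, in which the functions supported on
$\Gamma$ form a copy of $(\sigma,\alpha,\mcH)$.

\begin{proposition}\label{prop:stab}
Restriction from $\Lambda$ to $\Gamma$ and induction from $\Gamma$ to $\Lambda$
preserve finite type.
\end{proposition}

\begin{proof}
Write $\Lambda=\bigsqcup_{d\in D}d\Gamma$, and in each case let $X$ be as in
Definition~\ref{def:finite}. Translates of finite vectors are finite, by
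\eqref{eq:limit}. For the restriction we can therefore use the set
$\sigma(D^{-1})X$.

For the induced representation we use $X$ itself, whose $\Lambda$-translates
span a dense subspace. Let $v\in X$ and $L(S)\cap U=\emptyset$. Write
$S=\bigsqcup_{d\in D}dS_d$ with $S_d\subseteq\Gamma$. Then
$L(S_d)\cap d^{-1}U=\emptyset$, so each of the sets
\[
\tilde\alpha(\one_U)\tilde\sigma(dS_d)v=\tilde\sigma(d)P(d^{-1}U)\sigma(S_d)v
\]
spans a finite dimensional space.
\end{proof}

Theorem~\ref{thm:free} and Proposition~\ref{prop:stab} contain the theorems of
\cite{IKS-stab} on change of generators, restriction and induction, together
with their versions for boundary representations.

\subsection{Finite Reducibility}

\begin{proposition}\label{prop:commutant}
If $(\sigma,\alpha,\mcH)$ is a multiplicative representation of $\Gamma$, then
the commutant of $\sigma(\Gamma)$ is finite dimensional.
\end{proposition}

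\begin{proof}
Choose an edge system and let $Q_e\le P_e$ be the orthogonal projection onto
$W_e$. The group $\Gamma$ acts freely on the oriented edges, with
$E:=\{(1,a):a\in A\}$ as a set of representatives. For $e\in E$ the projections
$Q_e^{(n)}:=\sum_{f:\,e\to_nf}Q_f$ have range $P_eM_{n+1}$, so they increase
from $Q_e^{(0)}=Q_e$ to $P_e$.

Let $T$ commute with $\sigma(\Gamma)$. The Hilbert--Schmidt norm
$\HS{P_{\bar e}TQ_f}$ is finite and depends only on the $\Gamma$-orbit of the
pair $(e,f)$. Sum its square over the orbits of pairs with $e\to_nf$, first
choosing representatives with $e\in E$, and then with $f\in E$. By
\eqref{eq:partition} the result is
\[
\sum_{e\in E}\HS{P_{\bar e}TQ_e^{(n)}}^2=\sum_{f\in E}\HS{P_{\bar f}TQ_f}^2\,.
\]
The difference of the two sides is
$\sum_{e\in E}\HS{P_{\bar e}T(Q_e^{(n)}-Q_e)}^2$, so each of these terms
vanishes. Letting $n\to\infty$ we get $P_{\bar e}TP_e=P_{\bar e}TQ_e$ for
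$e\in E$, and by translation for every edge. The same identity for $T^*$ and
$\bar e$ gives $P_{\bar e}TP_e=Q_{\bar e}TP_e$. Hence
\begin{equation}\label{eq:corner}
P_{\bar e}TP_e=Q_{\bar e}TQ_e\,.
\end{equation}

It now suffices to show that the linear map
\[
T\longmapsto\big(Q_{\bar e}TQ_e,\;Q_eTQ_e\big)_{e\in E}\,,
\]
which has finite dimensional range, is injective. If $T$ is in its kernel, then
$Q_{\bar e}TQ_e=Q_eTQ_e=0$ for all edges $e$. By \eqref{eq:corner}, applied to
$e$ and $\bar e$, the operator $T$ commutes with every $P_e$. Consequently
$Q_{e(x)}TQ_{e(y)}=0$ whenever $|x|=|y|$, whether or not $x=y$. Thus
$TM_n\perp M_n$ for all $n$, and $T=0$ by \eqref{eq:Mn} and (W3).
\end{proof}

\section{The Classes $\Mult(\Lambda)$ and $\Mirr(\Lambda)$}\label{sec:lambda}

Fix a free subgroup $\Gamma$ of finite index in $\Lambda$ and a symmetric set
$A$ of free generators of $\Gamma$.

\begin{definition}
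A representation $\pi$ of $\Lambda$ is in $\Mult(\Lambda)$ if
$\pi\leq\Ind_\Gamma^\Lambda(\sigma)$ for some $\sigma$ that is multiplicative
with respect to $A$. It is in $\Mirr(\Lambda)$ if it is moreover irreducible.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If $\sigma$ is multiplicative, then $\Ind_\Gamma^\Lambda(\sigma)$ is a boundary
representation of finite type, by Theorem~\ref{thm:free} and
Proposition~\ref{prop:stab}. Conversely, let $\tau$ be a boundary representation
of $\Lambda$ of finite type. By the same two results $\tau|_\Gamma$ is
multiplicative with respect to $A$. The map sending $v$ to the function
$x\mapsto\tau(x)^{-1}v$ is a multiple of an isometry and embeds $\tau$ in
$\Ind_\Gamma^\Lambda(\tau|_\Gamma)$.
\end{proof}

\begin{corollary}\label{cor:aut}
Both classes are independent of $(\Gamma,A)$ and stable under $\Aut(\Lambda)$.
\end{corollary}

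\begin{proof}
The condition in Theorem~\ref{thm:char} does not involve $(\Gamma,A)$. Let
$\theta\in\Aut(\Lambda)$ and let $\sigma$ be multiplicative with respect to $A$.
Relabeling the matrix system shows that the representation $\sigma\circ\theta$
of $\theta^{-1}(\Gamma)$ is multiplicative with respect to $\theta^{-1}(A)$.
Since $\xi\mapsto\xi\circ\theta$ is an equivalence
\[
\Ind_\Gamma^\Lambda(\sigma)\circ\theta\simeq
\Ind_{\theta^{-1}(\Gamma)}^\Lambda(\sigma\circ\theta)\,,
\]
and composition with $\theta$ preserves irreducibility, the second assertion
follows from the first.
\end{proof}

In particular our classes are those of \cite{IKS}, where $\Gamma$ and $A$ are
allowed to vary.

\begin{corollary}\label{cor:irr}
Every member of $\Mult(\Lambda)$ is a finite direct sum of members of
$\Mirr(\Lambda)$, and both classes are non-empty.
\end{corollary}

\begin{proof}
Let $\pi\leq\tau$ with $\tau$ of finite type. As $\tau|_\Gamma$ is
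multiplicative, its commutant has finite dimension $N$ by
Proposition~\ref{prop:commutant}. An orthogonal decomposition of $\pi$ into
non-zero subrepresentations has at most $N$ summands, and in a decomposition
with the largest number of summands they are all irreducible. To get a non-zero
member of $\Mult(\Lambda)$, take $V_a=\mathbb C$ and $H_{ba}=(\#A-1)^{-1/2}$ for
$ab\neq1$.
\end{proof}

\begin{corollary}\label{cor:temp}
Every member of $\Mult(\Lambda)$ is tempered.
\end{corollary}

\begin{proof}
Let $(\sigma,\alpha,\mcH)$ be a boundary representation of $\Gamma$ and $v$ a
unit vector. Put $\xi_n(x):=n^{-1/2}Jv(x)$ for $1\leq|x|\leq n$, and
$\xi_n(x):=0$ otherwise. By \eqref{eq:J}, $\xi_n$ is a unit vector of
$\ell^2(\Gamma,\mcH)$, and in the matrix coefficient
\[
\sum_{k=1}^n\sum_{|x|=k}\big\langle\xi_n(g^{-1}x),\xi_n(x)\big\rangle
\]
each $k$ with $|g|<k\leq n-|g|$ contributes $\langle\sigma(g)v,v\rangle/n$. By
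the Cauchy--Schwarz inequality, the remaining values of $k$ together contribute
at most $(2|g|/n)^{1/2}$ in absolute value. Thus $\langle\sigma(\cdot)v,v\rangle$
is a pointwise limit of positive definite coefficients of a multiple of the
regular representation $\lambda_\Gamma$, and $\sigma$ is tempered.

An element $z\in\mathbb C[\Lambda]$ acts in $\Ind_\Gamma^\Lambda(\sigma)$ by the
image under $\sigma$ of a finite matrix over $\mathbb C[\Gamma]$ that does not
depend on $\sigma$. Since $\sigma$ extends to a $*$-homomorphism on matrices
over $C^*_{\mathrm{red}}(\Gamma)$, the norm of this operator is at most that of
$z$ in $\Ind_\Gamma^\Lambda(\lambda_\Gamma)\simeq\lambda_\Lambda$. So
$\Ind_\Gamma^\Lambda(\sigma)$ and its subrepresentations are tempered.
\end{proof}

\begin{corollary}\label{cor:bdry}
Every $\pi\in\Mult(\Lambda)$ is contained in a cocycle representation over
$\partial\Lambda$, whose measure can be chosen ergodic if $\pi$ is irreducible.
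\end{corollary}

\begin{proof}
By Theorem~\ref{thm:char}, $\pi$ is contained in a boundary representation
$\tau$ of finite type. Since the commutant of $\tau$ is finite dimensional,
$\tau$ is a finite sum of irreducible boundary representations. If $\pi$ is
irreducible, it embeds in one of them by Schur's lemma. Now apply
\S~\ref{sec:bdry}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Tempered Representations of Hyperbolic Groups}\label{sec:hyp}

In \cite{IKS} the following is stated for the boundary of a torsion free
non-elementary hyperbolic group, and the proof invokes the simplicity of
$C^*_{\mathrm{red}}(G)$ and the amenability of the action. As observed in
\cite[\S~3]{HKS}, it is enough to use a single orbit in $K$. We combine that
observation with the Hahn--Banach argument and the majorization of \cite{IKS}.

\begin{theorem}
Let $G$ and $K$ be as in \S~\ref{sec:bdry}, for instance an infinite hyperbolic
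group and its boundary, and let $\pi$ be a tempered representation of $G$.
\begin{enumerate}
\item $\pi$ is contained in a cocycle representation over $K$, whose measure can
be chosen ergodic if $\pi$ is irreducible.
\item For every vector $v$ and every $\varepsilon>0$ there is a quasi-invariant
measure $\nu$ on $K$, of mass $1+\varepsilon$, whose quasi-regular
representation $\rho$ on $L^2(K,\nu)$ satisfies
\[
|\langle\pi(g)v,v\rangle|\leq\norm v^2\langle\rho(g)\one_K,\one_K\rangle
\qquad\text{for all }g\in G\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Taking direct sums, we may assume that $\pi$ has a cyclic unit vector. Fix
$\om_0\in K$ and let $F\in\mcC(K)$ act on $\ell^2(G)$ by multiplication by
$x\mapsto F(x\om_0)$. Together with $\lambda_G$ this is a covariant
representation, and it generates a separable $C^*$-algebra
$\mathcal B\supseteq C^*_{\mathrm{red}}(G)$. The cyclic vector defines a state
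of $C^*_{\mathrm{red}}(G)$, which extends to a state of $\mathcal B$ by the
Hahn--Banach theorem. The GNS representation of the extension is a covariant
representation containing $\pi$. If $\pi$ is irreducible, the state is pure and
its extensions form a compact face of the state space of $\mathcal B$. An
extreme point of this face gives an irreducible covariant representation. Now
apply \S~\ref{sec:bdry}.

(2) We may assume that $\norm v=1$ and that $\pi$ acts by \eqref{eq:cocycle}.
Put $h(\om):=(\norm{v(\om)}^2+\varepsilon)^{1/2}$ and $d\nu:=h^2dm$. Then
\begin{align*}
|\langle\pi(g)v,v\rangle|
&\leq\int_K\Big(\frac{dg_*m}{dm}(\om)\Big)^{1/2}h(g^{-1}\om)h(\om)\,dm(\om)\\
&=\int_K\Big(\frac{dg_*\nu}{d\nu}\Big)^{1/2}d\nu
=\langle\rho(g)\one_K,\one_K\rangle\,.\qedhere
\end{align*}
\end{proof}

\appendix

\section{A Representation with No Perfect Realization}\label{app}

We exhibit a member of $\Mirr(\Lambda)$ that is not a boundary representation on
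its own Hilbert space. Let $\Lambda:=\langle r,s,t\mid r^2=s^2=t^2=1\rangle$ and
$\Delta:=\langle r,s\rangle$. The Cayley graph of $\Lambda$ is a tree in which
the cosets $g\Delta$ are pairwise disjoint lines. The element $rs$ translates
along the line $\Delta$, and $r$ exchanges its ends $\om_+$ and $\om_-$.

Let $\Lambda$ act on $\ell^2(\Lambda\om_+)$ by permutations and $\mcC(\Omega)$
by multiplication. If a vertex $g$ lies behind an edge $e$ and $g\om_+$ lies
ahead of it, then the line $g\Delta$ passes through $e$. This leaves at most one
possibility for $g\om_+$. As in the proof of Theorem~\ref{thm:free}, it follows
that the cyclic vector $\delta_{\om_+}$ is finite. So the subrepresentation
$\pi\simeq\ell^2(\Lambda/\Delta)$ generated by
$v:=\delta_{\om_+}+\delta_{\om_-}$ is in $\Mult(\Lambda)$. Every line other than
$\Delta$ has an infinite orbit under $rs$, so the only vectors of $\pi$ fixed by
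$rs$ are the multiples of the cyclic vector $v$. In particular $\pi$ is
irreducible.

Suppose that $(\pi,\beta)$ were covariant for some representation $\beta$ of
$\mcC(\Omega)$ on the same space. The spectral measure of $v$ would be finite
and $\Delta$-invariant. Since $\langle rs\rangle$ acts freely on
$\Omega\setminus\{\om_\pm\}$ with a Borel fundamental domain, this measure would
be carried by $\{\om_\pm\}$, and by $r$-invariance both points would have
positive mass. The spectral projections of $v$ at $\om_+$ and $\om_-$ would then
be non-zero orthogonal vectors fixed by $rs$, a contradiction.

\begin{thebibliography}{BJKW00}

\bibitem[BJKW00]{BJKW}
O.~Bratteli, P.~E.~T. Jorgensen, A.~Kishimoto, and R.~F. Werner, \emph{Pure
states on $\mathcal O_d$}, J. Operator Theory \textbf{43} (2000), 97--143.

\bibitem[BLPS99]{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm, \emph{Group-invariant
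percolation on graphs}, Geom. Funct. Anal. \textbf{9} (1999), 29--66.

\bibitem[DKS01]{DKS}
K.~R. Davidson, D.~W. Kribs, and M.~E. Shpigel, \emph{Isometric dilations of
non-commuting finite rank $n$-tuples}, Canad. J. Math. \textbf{53} (2001),
506--545.

\bibitem[HKS19]{HKS}
W.~Hebisch, M.~G. Kuhn, and T.~Steger, \emph{Free group representations:
duplicity on the boundary}, arXiv:1905.03011.

\bibitem[IKS11]{IKS}
A.~Iozzi, M.~G. Kuhn, and T.~Steger, \emph{A new family of representations of
virtually free groups}, arXiv:1112.4709.

\bibitem[IKS19]{IKS-stab}
A.~Iozzi, M.~G. Kuhn, and T.~Steger, \emph{Stability properties of
multiplicative representations of the free group}, Trans. Amer. Math. Soc.
\textbf{371} (2019), 8699--8731.

\bibitem[KS96]{KS96}
M.~G. Kuhn and T.~Steger, \emph{More irreducible boundary representations of
free groups}, Duke Math. J. \textbf{82} (1996), 381--436.

\bibitem[KS04]{KS04}
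M.~G. Kuhn and T.~Steger, \emph{Free group representations from vector-valued
multiplicative functions, I}, Israel J. Math. \textbf{144} (2004), 317--341.

\bibitem[KSS15]{KSS2}
M.~G. Kuhn, S.~Saliani, and T.~Steger, \emph{Free group representations from
vector-valued multiplicative functions, II}, arXiv:1501.03103.

\bibitem[KSS20]{KSS3}
M.~G. Kuhn, S.~Saliani, and T.~Steger, \emph{Free group representations from
vector-valued multiplicative functions, III}, arXiv:2010.06222.

\bibitem[Tak03]{T}
M.~Takesaki, \emph{Theory of operator algebras, II}, Encyclopaedia of
Mathematical Sciences, vol.~125, Springer-Verlag, Berlin, 2003.

\end{thebibliography}

\end{document}
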